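\documentclass[a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\E}[1]{{\rm E}\left[{#1}\right]}
\newcommand{\Eb}[1]{\overline{\rm E}\left[{#1}\right]}
\newcommand{\eps}{\epsilon}
\newcommand{\epsb}{\bar{\epsilon}}
\newcommand{\op}{{\rm op}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bG}{{\bf \Gamma}}
\newcommand{\bL}{{\bf \Lambda}}
\newcommand{\bD}{{\bf \Delta}}
\newcommand{\bP}{{\bf \Pi}}
\newcommand{\bO}{{\bf \Omega}}
\newcommand{\bT}{{\bf \Theta}}

\begin{document}
\title{Capacity of MIMO Fading Channels with Noisy\\ Side Information to Within a Constant per Antenna}
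\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of Rayleigh block-fading channels with $M$ transmit and $N\le M$ receive antennas is determined to within a constant per receive antenna when the channel state information at the transmitter (CSIT) and receiver (CSIR) are both noisy. The side information is Gaussian: either estimate may be a noisy version of the other, or the two may be independent measurements. The constant depends only on the quality of the side information, and not on $M$, $N$, the block length $L$, or the signal-to-noise ratio (SNR). The converse holds for all adaptive codewords, and it permits non-causal CSIT and in-block output feedback. It compares the true input with a replica drawn from the receiver's posterior. The matching code is causal, needs no feedback, and superposes direct and quantized beams. One consequence is that with perfect CSIR and CSIT error variance $\eps$, the high-SNR array gain is of order $\min\{M,\max(N,L)/\eps\}/N$ rather than $M/N$. The usual capacity bound, which reveals the CSIT to the receiver, is thus loose by an unbounded amount.
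\end{abstract}

\section{Introduction}
The two ends of a wireless link usually have different estimates of the fading. The transmitter obtains its channel state information (CSIT) from reverse-link pilots or a noisy feedback link, and the receiver obtains its own (CSIR) from forward-link pilots. In particular, the receiver does not know exactly what the transmitter knows.

Shannon~\cite{Shannon58} showed that the capacity of such channels is achieved by \emph{adaptive codewords}, whose symbols are functions from the CSIT to the channel input. His formula is an optimization over distributions on a function space. It simplifies if the receiver can compute the CSIT~\cite{Caire99}, but otherwise it is difficult to evaluate~\cite{Rosenzweig05,Kramer23}.

\subsection{Noisy CSIT}
Our starting point is Kramer's study~\cite{Kramer23} of fading channels with CSIT, CSIR, and in-block feedback. That paper derives achievable rates for adaptive codewords from generalized mutual information, and it compares them with a bound that gives the receiver both the fading and the CSIT~\cite[Sec.~VI]{Kramer23}. The capacity with noisy CSIT is left open even for perfect CSIR, and better upper bounds are named as a goal.

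The difficulty is clearest for large arrays. Consider $M$ transmit antennas, one receive antenna, fast fading, perfect CSIR, power $P\ge1$, and CSIT of fixed quality. If the receiver knew the CSIT, beamforming would give approximately $\log(PM)$ nats. In fact, the receiver cannot predict the beamformed gain, so the usual beamforming rate saturates near $\log M$. Ignoring the CSIT gives $\log P$. One might hope that a good adaptive codeword combines both gains. We show that none does: the capacity is
\begin{align}
 \log\big(P+M\log(eP)\big) \label{eq:miso}
\end{align}
up to a constant that is independent of $M$ and $P$. Our main result is the corresponding formula for multi-input, multi-output (MIMO) block fading with noisy CSIT and noisy CSIR.

\subsection{Related Work}
\subsubsection{Achievable Rates}
Rates with estimation errors are commonly derived by treating the errors as noise~\cite{Medard00,Hassibi03,Yoo06}. Training and feedback for beamforming are optimized in~\cite{Santipach10}. Our quantized beams use Wyner--Ziv compression~\cite{WynerZiv76}. They are made causal by the Poisson representation of Li and El Gamal~\cite{LiElGamal18} and the matching argument of Li and Anantharam~\cite{LiAnantharam21}.

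\subsubsection{Converses}
Without any side information, the high-SNR capacity is known for fixed antenna numbers and block lengths~\cite{ZhengTse02,Lapidoth03,Yang13}. We use the duality method of~\cite{Lapidoth03}, and we count dimensions by singular values as in~\cite{ZhengTse02,Yang13}. Chen~\cite{Chen17} showed that the coherence time limits the array gain for one receive antenna when the transmitter must learn the channel from feedback. Here the transmitter is given an estimate of every channel coefficient for free, so the limitation has a different cause.

Finite-precision CSIT is known to reduce the degrees of freedom of broadcast channels~\cite{LSW05,Davoodi16}. The closest ancestor of our converse is the aligned images argument of Davoodi and Jafar~\cite{Davoodi16}, which bounds the probability that two inputs produce the same output. We apply such a bound to two inputs for the \emph{same} message. The new step shows that a large array gain forces these inputs to be far apart.

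\subsection{Organization}
Sec.~\ref{sec:prelim} collects notation and tools. Sec.~\ref{sec:model} gives the model and results.
\begin{itemize}
\item Theorem~\ref{thm:main} bounds the capacity for all jointly Gaussian side information.
\item Corollary~\ref{cor:gap} gives the constant gap.
\item Corollaries~\ref{cor:gain} and~\ref{cor:dof} give the array gain and the joint scaling in $M$ and $P$.
\end{itemize}
Sec.~\ref{sec:converse} proves the upper bound and Sec.~\ref{sec:code} proves the lower bound. Sec.~\ref{sec:concl} concludes. Appendices~\ref{app:sv} and~\ref{app:vol} contain two calculations for the converse.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Basic Notation}
Vectors are underlined, matrices are bold, logarithms are natural, and $\epsb=1-\eps$. The Frobenius, operator, and nuclear norms are $\|\cdot\|$, $\|\cdot\|_\op$, and $\|\cdot\|_*$. The singular values of $\bf A$ are $\sigma_1({\bf A})\ge\sigma_2({\bf A})\ge\dots$. A random matrix is \emph{standard} if its entries are independent and identically distributed (i.i.d.) $\mathcal{CN}(0,1)$. The constants hidden by $O(\cdot)$ are universal, i.e., they depend on no parameter of the model.

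\subsection{Standard Facts}
We use $\|{\bf AB}\|_*\le\|{\bf A}\|\|{\bf B}\|$, $\|{\bf A}\|_*\le\sqrt{{\rm rank}\,{\bf A}}\,\|{\bf A}\|$, and Mirsky's inequality~\cite{Bhatia97}
\begin{align}
 \textstyle\sum_i|\sigma_i({\bf A})-\sigma_i({\bf B})|\le\|{\bf A}-{\bf B}\|_*. \label{eq:mirsky}
\end{align}
A standard $N\times M$ matrix $\bS$ with $M\ge N$ has $\E{\|\bS\|_\op^2}=O(M)$~\cite{Vershynin18} and $\E{(\bS\bS^\dag)^2}=M(M+N)\bI$.

If $\chi_k$ is a sum of $k$ i.i.d. unit-mean exponentials, then concavity gives
\begin{align}
 \E{\log\chi_k}\ge\log k+\E{\log\chi_1}\ge\log(k/2). \label{eq:chi}
\end{align}
Gram--Schmidt orthogonalization and the inequalities $\prod_{j<N}(M-j)\ge M^NN!/N^N\ge(M/e)^N$ then give
\begin{align}
 \E{\log\det\bS\bS^\dag}\ge N\log\frac{M}{2e}. \label{eq:logdet}
\end{align}
Finally, the Donsker--Varadhan inequality~\cite{PolyanskiyWu} states that
\begin{align}
 D(\mathbb P\|\mathbb Q)\ge{\rm E}_{\mathbb P}[f]-\log{\rm E}_{\mathbb Q}[e^f]. \label{eq:dv}
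\end{align}

\subsection{Adaptive Projections}
The next lemma lets us handle feedback.

\begin{lemma}\label{lem:adapt}
Let $\bV_1,\dots,\bV_k$ be independent standard $N\times M$ matrices that are independent of a random variable $\Xi$. For $\ell=1,\dots,L$, let $\ul x_\ell$ be a function of $\Xi$ and the $\bV_j\ul x_{\ell'}$ with $\ell'<\ell$. Let $\bP$ project onto the span of the $\ul x_\ell$, and let $\bV=\sum_jc_j\bV_j$ for constants with $\sum_j|c_j|^2=1$. Then
\begin{align*}
 \E{\|\bV\bP\|^2\,\big|\,\Xi}\le NL,\quad \E{e^{\|\bV\bP\|^2/2}\,\big|\,\Xi}\le2^{NL}.
\end{align*}
\end{lemma}
\begin{proof}
Orthonormalize the $\ul x_\ell$ in order, and extend the result to exactly $\min(L,M)$ directions. Each direction $\ul u$ is orthogonal to the earlier ones and is determined by $\Xi$ and the action of the $\bV_j$ on them. Given this past, the $\bV_j\ul u$ are independent standard vectors. Thus $\|\bV\bP\|^2$ is bounded by a sum of at most $NL$ i.i.d. unit-mean exponentials.
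\end{proof}

\subsection{Selection from a Random List}
The following lemma is a consequence of~\cite{LiElGamal18,LiAnantharam21}. We include the short argument.

\begin{lemma}\label{lem:list}
Let $S,S'$ be random variables and let $f(t|s)$ be a conditional density on $\mathbb C^d$. There is a random list $\mathcal L$, independent of $(S,S')$, and a function $T$ of $(\mathcal L,S)$ such that $T$ has density $f(\cdot|S)$ given $(S,S')$. Moreover, $T$ is a function of $(\mathcal L,S',J)$ for an integer $J$ with entropy at most $2I(T;S|S')+4$.
\end{lemma}
\begin{proof}
Let $\mathcal L=\{(t_k,z_k)\}$ be a unit-rate Poisson process on $\mathbb C^d\times[0,\infty)$. Condition on $(S,S')$, write $f=f(\cdot|S)$, and let $g(t)=\E{f(t|S)|S'}$. Let $T$ be the $t_k$ that minimizes $z_k/f(t_k)$, and let $J$ be its rank when the points are ordered by $z_k/g(t_k)$.

By the mapping theorem, $T$ has density $f$, and the minimum $Z$ is a unit-mean exponential independent of $T$. Given $(T,Z)$, the other points are Poisson on $\{z>Zf(t)\}$. The mean number of them with $z/g(t)<Zf(T)/g(T)$ is at most $Zf(T)/g(T)$. Hence $\E{J|S,S',T}\le1+e^\iota$, where $\iota=\log[f(T)/g(T)]$.

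The variable $\iota$ has mean $I(T;S|S')$ and satisfies ${\rm Pr}[\iota<-x]\le e^{-x}$. Therefore $\E{\log J}\le I(T;S|S')+1+\log2$. Finally, the entropy of $J$ is at most $2\E{\log J}+\log(\pi^2/6)$.
\end{proof}

\section{Channels with Noisy CSIT and CSIR}
\label{sec:model}
\subsection{Model}
Each of $n$ blocks has $L$ symbols and the output
\begin{align}
 \bY=\bH\bX+\bZ
\end{align}
where $\bX$ is $M\times L$, $M\ge N$, and $\bH$ and $\bZ$ are independent standard matrices. The CSIT $\bS_T$ and the CSIR $\bS_R$ are $N\times M$ matrices. The triples $(H,S_T,S_R)$ of corresponding entries are i.i.d. over entries and blocks. They are jointly circularly-symmetric complex Gaussian with unit variances, and they are independent of the message and noise. Define
\begin{align*}
 \eps&={\rm Var}[H|S_T], & \delta&={\rm Var}[H|S_R],\\
 \eta&={\rm Var}[H|S_T,S_R], & \tau&={\rm Var}[S_T|S_R].
\end{align*}
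We assume $\eps<1$. The parameter $\tau$ measures how little the receiver knows about the CSIT.

After rotating the phases of $S_T$ and $S_R$, we may write
\begin{align}
 \bS_R&=\rho\,\bS_T+\sqrt\tau\,\bV_R \label{eq:SR}\\
 \bH&=\sqrt{\epsb}\,\bS_T+\gamma\bV_R+\sqrt\eta\,\bV_H \label{eq:H}
\end{align}
where $\bS_T,\bV_R,\bV_H$ are independent standard matrices, $\rho=\sqrt{1-\tau}$, and $|\gamma|^2=\eps-\eta$. If $\tau=0$ then $\gamma=0$.

Let $\Eb{\cdot}$ denote expectation averaged over the $n$ blocks. The power constraint is $\Eb{\|\bX\|^2}\le LP$. The decoder sees $\bY^n$ and $\bS_R^n$. We consider two capacities, in nats per symbol.
\begin{itemize}
\item For $C$, the encoder learns $\bS_T$ at the start of its block and has no feedback.
\item For $C^+$, each input column may depend on the entire string $\bS_T^n$, as in~\cite{GP80}, and on all earlier output columns, including those of the current block.
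\end{itemize}
Clearly $C\le C^+$. Noisy, quantized, or delayed feedback of $\bY$ gives a capacity between these two.

\subsection{Capacity Bounds}
Define
\begin{align}
 r=\min(N,L),\;\; K=\max(N,L),\;\; G=\min\left(M,\frac K\tau\right)
\end{align}
so that $rK=NL$ and $G\ge N$. Define also the weights
\begin{align}
 w_i=N+L+1-2i,\quad i=1,\dots,r
\end{align}
which lie between $1$ and $2K$ and sum to $NL$. For a gain $g\ge N$ and an error variance $0\le\nu\le1$, let
\begin{align}
 F_w(g,\nu)&=\max_{0\le p\le P}\left[w\log\Big(1+\frac{gp}N\Big)-N\log(1+\nu p)\right]\nonumber\\
 &\quad+1(w=N)\cdot\log\big(1+\log(1+\nu P)\big) \label{eq:F}
\end{align}
and
\begin{align}
 R(\nu_1,\nu_2)=\frac1L\sum_{i=1}^r\max\big\{F_{w_i}(G,\nu_1),\,F_{w_i}(M,\nu_2)\big\}. \label{eq:R}
\end{align}

\begin{theorem}\label{thm:main}
There is a universal constant $c$ such that, for all $M\ge N$, all $L$ and $P>0$, and all side information as above,
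\begin{align}
 C&\ge R(\delta,\eps)-cN-N\log(1/\epsb) \label{eq:lower}\\
 C^+&\le R(\eta,\nu_*)+cN \label{eq:upper}
\end{align}
where $\nu_*=\max(\eta,\eps\tau)$.
\end{theorem}
\begin{proof}
See Sec.~\ref{sec:converse} for \eqref{eq:upper} and Sec.~\ref{sec:code} for \eqref{eq:lower}.
\end{proof}

\begin{remark}
The $i$th singular value of $\bY$ controls $w_i$ complex dimensions. It can be produced by a \emph{direct} beam, which has the full gain $M$ but which the receiver predicts only with error $\eps$. It can instead be produced by a \emph{quantized} beam, which the receiver can identify, and which has gain $G$ and error $\delta$. The prediction error occupies $N$ dimensions. If $w_i=N$, the power of the beam can also carry information, which gives the last term in \eqref{eq:F}.
\end{remark}

The bounds meet if combining the two estimates is not much better than using the better one, in the sense that
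\begin{align}
 \eta\ge\tfrac12\min(\eps,\delta). \label{eq:cond}
\end{align}
This condition holds for the three usual models:
\begin{itemize}
\item the CSIT is a noisy version of the CSIR, so $\eta=\delta$;
\item the CSIR is a noisy version of the CSIT, so $\eta=\eps$;
\item the CSIT and CSIR are independent given $H$, so $1/\eta=1/\eps+1/\delta-1$.
\end{itemize}
These include perfect CSIR, no CSIR, and perfect CSIT.

\begin{corollary}\label{cor:gap}
Under \eqref{eq:cond}, both $C$ and $C^+$ differ from $R(\delta,\eps)$ by at most
\begin{align}
 N\left[O(1)+\log\frac1{\epsb}+\frac rL\log\frac1\tau\right]. \label{eq:gap}
\end{align}
The last term may be omitted if $\tau M\le K$ or $\eps\le\delta$.
\end{corollary}
\begin{proof}
The function $F_w(g,\nu)$ is non-decreasing in $g$ and non-increasing in $\nu$. For $w=N$ the latter holds because the maximum is at $p=P$ and $\log(1+u)-Nu$ decreases for $u\ge0$. We also have $F_w(g,\nu/k)\le F_w(g,\nu)+N\log k$ for $k\ge1$. Condition \eqref{eq:cond} thus gives
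\begin{align*}
 F_w(G,\eta)\le\max\{F_w(G,\delta),F_w(M,\eps)\}+N\log2.
\end{align*}
If $\tau M\le K$, then $G=M$ and $F_w(M,\nu_*)\le F_w(G,\eta)$. Otherwise, use $F_w(M,\nu_*)\le F_w(M,\eps)+N\log(1/\tau)$. If $\eps\le\delta$, then $\nu_*\ge\eps/2$, and we may replace $1/\tau$ by $2$.
\end{proof}

Since $r\le L$, the gap per antenna is bounded independently of $M,N,L,P$. If $\eps\le1/2$ and $L\ge N\log(1/\tau)$, the bound is a universal constant. In particular, non-causal CSIT and output feedback add at most twice \eqref{eq:gap} to the capacity.

\subsection{Examples}
Consider perfect CSIR, so that $\delta=\eta=0$ and $\tau=\eps$. For $N=L=1$ and fixed $\eps>0$, Corollary~\ref{cor:gap} gives \eqref{eq:miso}. The general high-SNR behavior is as follows.

\begin{corollary}\label{cor:gain}
Fix $M,N,L$, perfect CSIR, and $0<\eps\le1/2$. For all sufficiently large $P$, both $C$ and $C^+$ equal
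\begin{align}
 N\log\left(\frac PN\min\left\{M,\frac{\max(N,L)}\eps\right\}\right)+O(N).
\end{align}
\end{corollary}
\begin{proof}
We have $F_w(G,0)=w\log(1+GP/N)$. For $\nu>0$, the pre-log of $F_w(M,\nu)$ is $(w-N)^+<w$. The first term in \eqref{eq:R} therefore dominates in both \eqref{eq:lower} and \eqref{eq:upper}.
\end{proof}

\begin{remark}
If the receiver also knew $\bS_T$, the input $\sqrt{P/(NM)}\,\bS_T^\dag\bU$ with standard $\bU$ would achieve $N\log(PM/N)-O(N)$; see \eqref{eq:detQ} below. Not knowing the CSIT thus costs $N\log(M/G)-O(N)$ or more at high SNR. This loss is unbounded in $M$ for every fixed $\eps>0$.
\end{remark}

Evaluating \eqref{eq:F} to first order in $\log P$ gives the next result.

\begin{corollary}\label{cor:dof}
Fix $N$, $L$, $0<\eps<1$, and $\alpha\ge0$, and let $M=N\lceil P^\alpha\rceil$. With perfect CSIR,
\begin{align}
 \lim_{P\to\infty}\frac{C}{\log P}=\frac1L\sum_{i=1}^r\max\big\{w_i,\;\alpha w_i+(w_i-N)^+\big\}. \label{eq:dof}
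\end{align}
With no CSIR, the maximum is replaced by its second argument. The same limits hold for $C^+$.
\end{corollary}

\begin{remark}
For no CSIR and $\alpha=0$, the limit is $k(1-k/L)$ with $k=\min(N,\lfloor L/2\rfloor)$, which is the pre-log of~\cite{ZhengTse02}. With perfect CSIR, the two beam types must sometimes be mixed. For $N=L=2$ and $2/3<\alpha<1$, the limit \eqref{eq:dof} is $(3\alpha+2)/2$, whereas a single type gives $2$ or $(4\alpha+1)/2$.
\end{remark}

\section{Converse}
\label{sec:converse}
Fix a code for $C^+$. Let $W$ be the message together with any randomness of the encoder. The information that the output carries about the state is
\begin{align}
 I_S=I(\bS_T^n,\bV_H^n;\bY^n\,|\,\bS_R^n,W).
\end{align}
Given $W$, the states, and the past outputs, each output column is a known vector plus noise. Therefore $h(\bY^n|\bS_R^n,W)=I_S+nNL\log(\pi e)$ and
\begin{align}
 I(W;\bY^n|\bS_R^n)\le\sum_{b=1}^nh(\bY_b)-I_S-nNL\log(\pi e). \label{eq:fano}
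\end{align}
All terms are finite because $\E{\|\bY_b\|}<\infty$. We will show that outputs with large singular values force $I_S$ to be large.

\subsection{A Replica of the Input}

\begin{lemma}\label{lem:replica}
On an extended probability space, each block has random matrices $\bG,\bL,\bD$ such that
\begin{align}
 \bH\bX=\sqrt{G/K}\,(\bG\bX+\bL\bD) \label{eq:split}
\end{align}
where ${\rm rank}\,\bG\le2r$ and $\E{\|\bL\|_\op^2}=O(M)$. Moreover, with $\bQ=\eta\bX^\dag\bX+\eps\bD^\dag\bD$, we have
\begin{align}
 \frac{I_S}n\ge\Eb{N\log\det(\bI+\bQ)+\frac{\|\bG\|^2}{10}}-O(NL). \label{eq:IS}
\end{align}
\end{lemma}
\begin{proof}
Let $\bP$ project onto the column space of $\bX$.

Suppose first that $G=M$. Choose $\bG=\sqrt{K/M}\,\bH\bP$ and $\bL=\bf0$, $\bD=\bf0$. Then $\E{\|\bG\|^2}\le(K/M)\,r\,\E{\|\bH\|_\op^2}=O(NL)$. Given $(W,\bS_T^n,\bS_R^n,\bY^n)$, the rows of the matrices $\bV_H$ are independent and Gaussian with inverse covariance $\bI+\eta\bX\bX^\dag$. Hence
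\begin{align*}
 I_S\ge I(\bV_H^n;\bY^n|\bS_T^n,\bS_R^n,W)=n\,\Eb{N\log\det(\bI+\bQ)}
\end{align*}
and \eqref{eq:IS} follows. From now on, suppose $G=K/\tau<M$, so that $\tau>0$.

\emph{Step 1: Two measures.} Draw a replica $(\bS_T'^{\,n},\bV_H'^{\,n})$ from the posterior of $(\bS_T^n,\bV_H^n)$ given $(W,\bS_R^n,\bY^n)$, conditionally independently of the true state. Call the resulting joint law $\mathbb P$. Define $\bV_R'$ and $\bH'$ by \eqref{eq:SR}--\eqref{eq:H} with the replica and the same $\bS_R$.

Let $\bX'$ be the input that the encoder computes from $(W,\bS_T'^{\,n},\bY^n)$, and let $\bP'$ project onto its column space. The primed variables together with $(W,\bS_R^n,\bY^n)$ are distributed as a true run of the code.

Let $\mathbb Q$ be the law under which this primed run is unchanged, but
\begin{align}
 \bV_T:=(\bS_T-\rho\,\bS_R)/\sqrt\tau
\end{align}
and $\bV_H$ are standard, and are independent of each other, across blocks, and of the primed run. In other words, the unprimed state is drawn from its law given only $\bS_R^n$. Under both laws, $\bX$ is computed from $(W,\bS_T^n,\bY^n)$. We have
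\begin{align}
 D(\mathbb P\|\mathbb Q)=I(\bS_T^n,\bV_H^n;W,\bY^n|\bS_R^n)=I_S. \label{eq:DPQ}
\end{align}
Define
\begin{align}
 \bD&=(\bI-\bP')\bX \\
 \bO&=\frac{\bV_T+\rho\bV_R'}{\sqrt{1+\rho^2}}=\frac{\bS_T-\rho^2\bS_T'}{\sqrt{\tau(1+\rho^2)}}.
\end{align}

\emph{Step 2: Agreement is unlikely under $\mathbb Q$.} Let $\mathcal F=(W,\bS_T^n,\bS_T'^{\,n},\bY^n)$, which determines all the matrices $\bX$, $\bP'$, $\bD$, $\bO$. Given $(W,\bS_T^n,\bS_T'^{\,n})$, the entries of $\bS_R^n$ are independent Gaussians with variance $\tau/(1+\rho^2)$.

The likelihood of $\bY^n$ is proportional to $\prod_b\exp(-\|\bY_b-\bH_b'\bX_b'\|^2)$. For fixed $\mathcal F$, it depends on $\bS_R$ only through $\bS_R\bP'$, and it does not depend on $\bV_H$. Thus, given $\mathcal F$ and all the $\bS_R\bP'$, the matrices $\bS_R(\bI-\bP')$ and $\bV_H$ keep their prior laws and remain independent, also across blocks.

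By \eqref{eq:SR}--\eqref{eq:H}, $\bH$ is a multiple of $\bS_T$ plus $(\gamma/\sqrt\tau)\bS_R+\sqrt\eta\,\bV_H$. Under the above conditioning, the rows of $\bH\bX$ are therefore independent and Gaussian with covariance
\begin{align*}
 \eta\,\bX^\dag\bX+\frac{\eps-\eta}{1+\rho^2}\,\bD^\dag\bD\succeq\frac12\bQ
\end{align*}
where we used $\bD^\dag\bD\preceq\bX^\dag\bX$. A complex Gaussian vector $\ul\xi$ with covariance $\bf\Sigma$ and any mean has $\E{\exp(-\|\ul\xi\|^2)}\le1/\det(\bI+{\bf\Sigma})$. Hence
\begin{align}
 {\rm E}_{\mathbb Q}\Big[e^{-\sum_b\|\bY_b-\bH_b\bX_b\|^2}\Big|\mathcal F\Big]\le\prod_b\det\Big(\bI+\frac{\bQ_b}2\Big)^{-N}. \label{eq:coll}
\end{align}

Next, under $\mathbb Q$, the matrices $\bV_R',\bV_H',\bV_T$ of a block are independent and standard. They influence that block's $\bX'$ only through their action on its earlier columns. Apply Lemma~\ref{lem:adapt} to each block, starting with the last, where $\Xi$ consists of $W$, $\bS_T'^{\,n}$, the noise of the primed run, and the variables of the earlier blocks. This gives
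\begin{align}
 {\rm E}_{\mathbb Q}\Big[e^{\sum_b\|\bO_b\bP_b'\|^2/2}\Big]\le2^{nNL}. \label{eq:omega}
\end{align}
Now use \eqref{eq:dv} with $f$ equal to the sum over blocks of
\begin{align*}
 N\log\det(\bI+\bQ/2)+\tfrac12\|\bO\bP'\|^2-\|\bY-\bH\bX\|^2.
\end{align*}
By \eqref{eq:coll}--\eqref{eq:omega}, we have ${\rm E}_{\mathbb Q}[e^f]\le2^{nNL}$. Under $\mathbb P$, the matrix $\bY-\bH\bX$ is the noise. Together with \eqref{eq:DPQ} we obtain, with expectations now under $\mathbb P$,
\begin{align}
 \frac{I_S}n\ge\Eb{N\log\det(\bI+\bQ)+\tfrac12\|\bO\bP'\|^2}-O(NL). \label{eq:IS2}
\end{align}

\emph{Step 3: Splitting the output.} From \eqref{eq:SR}--\eqref{eq:H} we have $\sqrt\tau\,\bS_T=\bV_T+\rho\bV_R$ and
\begin{align*}
 \sqrt\tau\,\bH=\sqrt{\epsb}\,\bV_T+\beta\bV_R+\sqrt{\eta\tau}\,\bV_H
\end{align*}
where $\beta=\E{HS_R^*}$ has $|\beta|\le1$. Since $\bX=\bP\bX=\bP'\bX+\bD$, the identity \eqref{eq:split} holds with $\bL=\sqrt{\epsb}\,\bV_T$ and
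\begin{align*}
 \bG=\sqrt{\epsb}\,\bV_T\bP'+\beta\bV_R\bP+\sqrt{\eta\tau}\,\bV_H\bP.
\end{align*}
The rank of $\bG$ is at most $\min(N,2L)\le2r$, and $\bV_T$ is standard. Inserting $\bV_T=\sqrt{1+\rho^2}\,\bO-\rho\bV_R'$ and using the Cauchy--Schwarz inequality gives
\begin{align*}
 \tfrac15\|\bG\|^2\le\|\bO\bP'\|^2+\|\bV_R'\bP'\|^2+\|\bV_R\bP\|^2+\|\bV_H\bP\|^2.
\end{align*}
Each of the last three terms involves only one run of the code, so its mean is at most $NL$ by Lemma~\ref{lem:adapt}. Thus \eqref{eq:IS2} implies \eqref{eq:IS}.
\end{proof}

\begin{remark}
To obtain a gain larger than $G$, the input must be aligned with $\bV_T$, the part of the CSIT that the receiver does not know. The replica is built from the receiver's knowledge, so it can be aligned with $\bV_T$ only by spending $I_S$. This is the term $\|\bG\|^2$. Otherwise the input and the replica must differ by a large $\bD$, and they must still explain the same output. This is the determinant term.
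\end{remark}

\subsection{A Cost for Singular Values}
Write $s_g=1+gP/N$ and define
\begin{align}
 \psi_{g,\nu}(y)&=N\log\Big(1+\frac{\nu N}g\,y^2\Big)+\frac{Ky}{\sqrt{s_g}}\\
 \psi(y)&=\min\{\psi_{G,\eta}(y),\,\psi_{M,\nu_*}(y)\}\\
 \Psi(\bY)&=\sum_{i=1}^r\psi\big(\sigma_i(\bY)/\sqrt K\big).
\end{align}

\begin{lemma}\label{lem:sv}
We have $\Eb{\Psi(\bY)}\le I_S/n+O(NL)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:sv}.
\end{proof}

\begin{lemma}\label{lem:vol}
The integral $\Phi=\int_{\mathbb C^{N\times L}}e^{-\Psi({\bf y})}\,d{\bf y}$ satisfies $\log\Phi\le L\,R(\eta,\nu_*)+O(NL)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:vol}.
\end{proof}

\subsection{Duality}
The auxiliary output density $e^{-\Psi}/\Phi$ gives $h(\bY_b)\le\E{\Psi(\bY_b)}+\log\Phi$. Insert this bound into \eqref{eq:fano} and apply Lemmas~\ref{lem:sv} and~\ref{lem:vol}. The term $I_S$ cancels, leaving
\begin{align*}
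 \frac1{nL}I(W;\bY^n|\bS_R^n)\le R(\eta,\nu_*)+O(N).
\end{align*}
Fano's inequality completes the proof of \eqref{eq:upper}.

\section{Adaptive Codewords}
\label{sec:code}
An adaptive symbol is a random variable $A$ that is independent of the states, together with a map $(A,\bS_T)\mapsto\bX$. If $\E{\|\bX\|^2}\le LP$, random coding over $A$ achieves~\cite{Shannon58,Caire99}
\begin{align}
 LC\ge I(A;\bY|\bS_R)=h(\bY|\bS_R)-h(\bY|\bS_R,A). \label{eq:shannon}
\end{align}
If $MP<N$ then $R(\delta,\eps)=O(N)$ and \eqref{eq:lower} is trivial. We thus assume $MP\ge N$.

\subsection{Powers}
For each $i=1,\dots,r$ we choose a beam type and a power $p_i\le P$. A direct beam has $(g_i,\nu_i)=(M,\eps)$, and a quantized beam has $(g_i,\nu_i)=(G,\delta)$. Write $x_i=g_ip_i/N$. Begin with the type that attains the $i$th maximum in $R(\delta,\eps)$, and distinguish three cases.
\begin{itemize}
\item If $w_i=N$ and $\nu_iP>3$, let $\log p_i$ be uniform on $[-\log\nu_i,\log P]$, and let $h_i=\log\log(\nu_iP)$ be its differential entropy. This case occurs for at most one $i$.
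\item Otherwise, set $h_i=0$ and let $p_i$ be a maximizer in \eqref{eq:F}, provided that this gives $x_i\ge1$.
\item In the remaining case $F_{w_i}(g_i,\nu_i)=O(K)$. Switch to a direct beam with $p_i=N/M$ and $h_i=0$.
\end{itemize}
In the first case, the maximum in \eqref{eq:F} is at most $N\log(g_i/(N\nu_i))$, while $x_i/(1+\nu_ip_i)\ge g_i/(2N\nu_i)$. In the second case, $\log x_i\ge\log(1+x_i)-\log2$. In the third case, $x_i=1$ and $\nu_ip_i\le1$. Summing over $i$ gives
\begin{align}
 &\sum_{i=1}^r\Big(\E{w_i\log x_i-N\log(1+\nu_ip_i)}+h_i\Big)\nonumber\\
 &\qquad\ge L\,R(\delta,\eps)-O(NL). \label{eq:powers}
\end{align}

\subsection{Beams}
Let $\theta_i=1$ for direct beams and $\theta_i=G/(2M)$ for quantized beams. Given $\bS_T$, we want the beams to be independent and distributed as
\begin{align}
 \ul v_i=\big(\sqrt{\theta_i}\,\bS_T^\dag\ul a_i+\sqrt{1-\theta_i}\,\ul b_i\big)\big/\sqrt M \label{eq:beam}
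\end{align}
with independent $\ul a_i\sim\mathcal{CN}(\ul0,\bI/N)$ and $\ul b_i\sim\mathcal{CN}(\ul0,\bI)$. Note that $\E{\|\ul v_i\|^2}=1$.

Give each beam a label $\ul t_i$. A quantized beam has $\ul t_i=\ul v_i$. A direct beam has $\ul t_i=\bS_T\ul v_i$, so that $\ul v_i=\bS_T^\dag(\bS_T\bS_T^\dag)^{-1}\ul t_i$. For a quantized beam,
\begin{align*}
 I(\ul t_i;\bS_T|\bS_R)&\le I(\ul v_i;\bS_T|\bS_R,\ul a_i)\\
 &=M\,\E{\log\Big(1+\frac{\theta_i\tau\|\ul a_i\|^2}{1-\theta_i}\Big)}\le G\tau\le K.
\end{align*}
For a direct beam, $\ul t_i$ has covariance $(\bS_T\bS_T^\dag)^2/(NM)$ given $\bS_T$. The Gaussian entropy bound and \eqref{eq:logdet} give
\begin{align*}
 I(\ul t_i;\bS_T|\bS_R)\le I(\ul t_i;\bS_T)\le N\log\frac{M(M+N)}{(M/2e)^2}=O(N).
\end{align*}
The labels are independent given $\bS_T$, so $T=(\ul t_1,\dots,\ul t_r)$ has $I(T;\bS_T|\bS_R)=O(rK)=O(NL)$. By Lemma~\ref{lem:list}, the encoder can select $T$ from a list $\mathcal L$ so that $T$ is determined by $(\mathcal L,\bS_R,J)$, where $J$ has entropy $O(NL)$.

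Let $\bU$ be an $r\times L$ matrix with $U_{ii}=1$, with $U_{i\ell}=0$ for $\ell<i$, and with i.i.d. $U_{i\ell}\sim\mathcal{CN}(0,1/r)$ for $\ell>i$. The adaptive symbol is $A=(\mathcal L,\bU,p^r)$ with independent parts, and the input is
\begin{align}
 \bX=\big[\sqrt{p_1/2}\;\ul v_1,\dots,\sqrt{p_r/2}\;\ul v_r\big]\,\bU. \label{eq:X}
\end{align}
The power is $\E{\|\bX\|^2}\le(P/2)(r+L)\le LP$.

\subsection{Conditional Entropy}
Given $(\bS_R,A,J)$, the receiver knows the labels. It predicts $\bH\ul v_i$ by $\sqrt{\epsb}\,\ul t_i$ for a direct beam and by $\E{\bH|\bS_R}\ul t_i$ for a quantized beam. Let $\ul e_i$ be the prediction error.

For a direct beam, $\ul e_i=(\bH-\sqrt{\epsb}\,\bS_T)\ul v_i$ and $\E{\|\ul e_i\|^2}=\eps N$. For a quantized beam, write $\bH-\E{\bH|\bS_R}$ as $\zeta\bS_T$ plus a matrix that is independent of $\bS_T$ and has entry variance at most $\delta$. The left side is uncorrelated with $\bS_R$, so $\zeta$ is its covariance with $\bS_T-\rho\bS_R$, and $|\zeta|^2\le\delta\tau$. Since $\E{\|\bS_T\ul v_i\|^2}=\theta_iM+N$, we have $\E{\|\ul e_i\|^2}\le\delta(\tau G/2+2N)$. In both cases
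\begin{align}
 \E{\|\ul e_i\|^2}\le3\nu_iK.
\end{align}

The errors are independent of $(\bU,p^r,\bZ)$. Subtract the prediction from $\bY$ and condition on $(\bU,p^r)$. A row of the result has second-moment matrix $\bI+\bU^\dag{\bf C}\bU$, where $\bf C$ is the second-moment matrix of the corresponding row of $[\sqrt{p_i/2}\,\ul e_i]_{i\le r}$. We have $\det(\bI+\bU^\dag{\bf C}\bU)\le\det(\bI+\|\bU\|_\op^2{\bf C})$. The Gaussian entropy bound, Hadamard's inequality, and Jensen's inequality over the rows now give
\begin{align*}
 h(\bY|\bS_R,A,J)&\le NL\log(\pi e)\\
 &+\sum_iN\,\E{\log\Big(1+\nu_ip_i\frac{2K}N\|\bU\|_\op^2\Big)}.
\end{align*}
By Jensen's inequality, zeroing entries of a standard matrix does not increase its mean squared operator norm. Hence $\E{\|\bU\|_\op^2}=O(L/r)=O(K/N)$. Using $\log(1+ab)\le\log(1+a)+\log(1+b)$ and $N\log(1+O(K^2/N^2))=O(K)$, and adding the entropy of $J$, we obtain
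\begin{align}
 h(\bY|\bS_R,A)\le\sum_iN\,\E{\log(1+\nu_ip_i)}+O(NL). \label{eq:hcond}
\end{align}

\subsection{Output Entropy}
Let $\ul c_i=\sqrt{p_i/2}\,\bH\ul v_i$ and ${\bf B}=\bH\bS_T^\dag\bS_T\bH^\dag/M^2$. Given $(\bH,\bS_T,p^r)$, the $\ul c_i$ are independent and Gaussian. By \eqref{eq:beam} and $\theta_iM\ge g_i/2$, their covariances are at least $(x_i/4){\bf B}$.

The matrix $\bH-\sqrt{\epsb}\,\bS_T$ is circularly symmetric and independent of $\bS_T$. The logarithm of the modulus of a polynomial is subharmonic, so removing this matrix from $\bH$ does not increase $\E{\log|\det\bH\bS_T^\dag|}$. Together with \eqref{eq:logdet}, this gives
\begin{align}
 \E{\log\det{\bf B}}\ge N\log\epsb-O(N). \label{eq:detQ}
\end{align}

Let $j=\min(\ell-1,r)$. Column $\ell$ of $\bH\bX$ is
\begin{align*}
 \ul y_\ell=1(\ell\le r)\,\ul c_\ell+\sum_{i\le j}U_{i\ell}\,\ul c_i.
\end{align*}
Given $\mathcal F_\ell=(\bH,\bS_T,\ul c_1,\dots,\ul c_j)$, it is independent of the earlier columns and of $\bS_R$. Conditioning and removing the noise thus give
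\begin{align}
 h(\bY|\bS_R)\ge\sum_{\ell=1}^Lh(\ul y_\ell|\mathcal F_\ell). \label{eq:chain}
\end{align}

Set $p_\ell=x_\ell=0$ for $\ell>r$, in which case $j=N$. Given $(\mathcal F_\ell,p_\ell)$, the vector ${\bf B}^{-1/2}\ul y_\ell$ is Gaussian with covariance at least $(x_\ell/4)\bI+{\bf DD}^\dag/r$, where ${\bf D}={\bf B}^{-1/2}[\ul c_1,\dots,\ul c_j]$. The determinant of this covariance is at least $(x_\ell/4)^{N-j}\det({\bf D}^\dag{\bf D}/r)$.

The determinant $\det({\bf D}^\dag{\bf D})$ is the product of the squared distances of each column of $\bf D$ from the span of the previous columns. Given those columns and $p_i$, the $i$th squared distance stochastically dominates $(x_i/4)\chi_{N-i+1}$. Using \eqref{eq:chi}, $\prod_{i\le j}(N-i+1)/r\ge N!/N^N\ge e^{-N}$, and \eqref{eq:detQ}, we have
\begin{align}
 h(\ul y_\ell|\mathcal F_\ell,p_\ell)&\ge(N-j)\,\E{\log x_\ell}+\sum_{i\le j}\E{\log x_i}\nonumber\\
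 &\quad+N\log\epsb-O(N) \label{eq:col}
\end{align}
where the first term is absent if $\ell>r$.

If $p_\ell$ is random, then $h(\ul y_\ell|\mathcal F_\ell)$ exceeds the left side of \eqref{eq:col} by $I(p_\ell;\ul y_\ell|\mathcal F_\ell)$. Project $\ul y_\ell$ onto a unit vector orthogonal to $\ul c_1,\dots,\ul c_j$. The logarithm of the squared modulus of this projection is $\log p_\ell+\log\chi_1$ plus a function of $\mathcal F_\ell$. Hence
\begin{align*}
 I(p_\ell;\ul y_\ell|\mathcal F_\ell)\ge h_\ell-h(\log\chi_1)=h_\ell-O(1).
\end{align*}

In the sum \eqref{eq:chain}, the coefficient of $\E{\log x_i}$ is $(N-i+1)+(L-i)=w_i$. Therefore
\begin{align}
 h(\bY|\bS_R)\ge\sum_i\big(w_i\E{\log x_i}+h_i\big)+NL\log\epsb-O(NL). \label{eq:hout}
\end{align}
Inserting \eqref{eq:hcond} and \eqref{eq:hout} into \eqref{eq:shannon}, and using \eqref{eq:powers}, proves \eqref{eq:lower}.

\section{Conclusions}
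\label{sec:concl}
The capacity of Rayleigh block-fading MIMO channels with noisy CSIT and CSIR was determined to within a constant per receive antenna, uniformly in the antenna numbers, block length, and SNR. Two beam types suffice, and neither non-causal CSIT nor output feedback improves on them by more than this constant. At high SNR and with perfect CSIR, the useful array size is limited by what the receiver can learn about the CSIT.

Several questions remain. The constant $c$ was not optimized, so the theorem describes scaling rather than numerical rates. We do not know whether the last term in \eqref{eq:gap} can be removed for short blocks; it arises because the converse charges a direct beam the error $\nu_*$, while the code pays $\eps$. The gap also grows as the CSIT becomes useless, i.e., as $\eps\to1$. Finally, Theorem~\ref{thm:main} holds but need not be tight if \eqref{eq:cond} fails, e.g., if the two terminals know complementary parts of the fading.

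\appendices
\section{Proof of Lemma~\ref{lem:sv}}
\label{app:sv}
Consider one block and the matrices of Lemma~\ref{lem:replica}. For $i\le r$, let $\lambda_i$ be the $i$th largest eigenvalue of $\bQ$, and define
\begin{align*}
 y_i&=\sigma_i(\bH\bX)/\sqrt K, \qquad a_i=\sigma_i\big(\sqrt{G/K}\,\bL\bD\big)/\sqrt K\\
 \mu&=1+(\|\bH\|_\op^2+\|\bL\|_\op^2)/M, \qquad \bT=\bI+\bG\bG^\dag/K.
\end{align*}
We have $\E{\mu}=O(1)$. Monotonicity of eigenvalues, together with $N\le K$ and $\tau G\le K$, gives
\begin{align}
 \frac{\eta N}M\,y_i^2\le\mu\lambda_i,\qquad\frac{\eps\tau N}M\,a_i^2\le\mu\lambda_i. \label{eq:A1}
\end{align}

Let $k=\min(\eta N/G,\,\eps\tau N/M)$. We claim that there are $\xi_i\ge0$ with $\sum_i\xi_i\le\log\det\bT$ and
\begin{align}
 \log(1+ky_i^2)\le\log(1+\mu\lambda_i)+\xi_i. \label{eq:A2}
\end{align}
This is trivial for $k=0$. Otherwise, \eqref{eq:split} can be written as
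\begin{align*}
 \bH\bX={\bf F}\begin{bmatrix}\sqrt\eta\,\bX\\\sqrt\eps\,\bD\end{bmatrix},\quad
 {\bf F}=\sqrt{\frac GK}\left[\frac{\bG}{\sqrt\eta},\;\frac{\bL}{\sqrt\eps}\right]
\end{align*}
where ${\bf FF}^\dag\preceq(\mu N/k)\bT$. The numbers $\tilde y_i=\sigma_i(\bT^{-1/2}\bH\bX)/\sqrt K$ therefore satisfy $k\tilde y_i^2\le\mu\lambda_i$. They also satisfy $\tilde y_i\le y_i$ because $\bT\succeq\bI$. Choose $\xi_i=\log[(1+ky_i^2)/(1+k\tilde y_i^2)]$. With ${\bf A}=k\bH\bX\bX^\dag\bH^\dag/K$, we have
\begin{align*}
 \sum_i\xi_i=\log\frac{\det(\bI+{\bf A})\det\bT}{\det(\bT+{\bf A})}\le\log\det\bT
\end{align*}
which proves the claim.

We next show that every $i$ satisfies
\begin{align}
 \psi(y_i)&\le N\log(1+\lambda_i)+N\log(4\mu)+N\xi_i\nonumber\\
 &\quad+\frac{Ky_i}{\sqrt{s_M}}+\frac{2K|y_i-a_i|}{\sqrt{s_G}}. \label{eq:A3}
\end{align}
If $\nu_*=\eta$, use $\psi\le\psi_{M,\nu_*}$ and the first bound in \eqref{eq:A1}. If $\nu_*=\eps\tau$, there are three cases.
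\begin{itemize}
\item If $a_i\ge y_i/2$, use $\psi\le\psi_{M,\nu_*}$ and the second bound in \eqref{eq:A1}.
\item If $k=\eps\tau N/M$, use $\psi\le\psi_{M,\nu_*}$ and \eqref{eq:A2}.
\item Otherwise $k=\eta N/G$ and $y_i\le2|y_i-a_i|$. Use $\psi\le\psi_{G,\eta}$ and \eqref{eq:A2}.
\end{itemize}

Now sum \eqref{eq:A3} over $i$. The first terms give at most $N\log\det(\bI+\bQ)$, and the second terms have mean $O(NL)$. Since $\log(1+z)\le z/20+\log20$ and ${\rm rank}\,\bG\le2r$, the third terms give
\begin{align*}
 N\log\det\bT\le\|\bG\|^2/20+O(NL).
\end{align*}
For the fourth terms, $\|\bH\bX\|_*\le\sqrt{r\mu M}\,\|\bX\|$ gives
\begin{align*}
 \sum_i\frac{Ky_i}{\sqrt{s_M}}\le\sqrt{NL\mu}\,\sqrt{\frac NP}\,\|\bX\|\le\frac{NL\mu}2+\frac{N\|\bX\|^2}{2P}.
\end{align*}
For the fifth terms, \eqref{eq:mirsky} and \eqref{eq:split} give
\begin{align*}
 \sum_i\frac{2K|y_i-a_i|}{\sqrt{s_G}}&\le2\|\bG\|\sqrt{\frac NP}\,\|\bX\|\\
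 &\le\frac{\|\bG\|^2}{20}+\frac{20N\|\bX\|^2}P.
\end{align*}
The power constraint and \eqref{eq:IS} thus give $\Eb{\Psi(\bH\bX)}\le I_S/n+O(NL)$.

It remains to add the noise. Both coefficients $\nu N/g$ that appear in $\psi$ are at most $1$, so $\psi$ is $2K$-Lipschitz. By \eqref{eq:mirsky}, we have $\Psi(\bY)\le\Psi(\bH\bX)+2\sqrt K\|\bZ\|_*$. The mean of the last term is at most $2\sqrt{KrNL}=2NL$.

\section{Proof of Lemma~\ref{lem:vol}}
\label{app:vol}
Let $x_1\ge\dots\ge x_r$ be the squared singular values of ${\bf y}/\sqrt K$. For functions of these values, Lebesgue measure on $\mathbb C^{N\times L}$ becomes (see the Wishart density in~\cite{Telatar99})
\begin{align*}
 \frac{(\pi K)^{NL}}{\prod_{i=1}^r(r-i)!\,(K-i)!}\prod_ix_i^{K-r}\prod_{i<j}(x_i-x_j)^2\,dx^r.
\end{align*}
Since $K^k/k!\le e^K$, the leading constant is at most $\pi^{NL}K^re^{2rK}\le(\pi e^3)^{NL}$. Bounding $(x_i-x_j)^2\le x_i^2$ gives $x_i$ the exponent $K-r+2(r-i)=w_i-1$. Hence
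\begin{align*}
 \Phi\le(\pi e^3)^{NL}\prod_{i=1}^r\big[\Phi_{w_i}(G,\eta)+\Phi_{w_i}(M,\nu_*)\big]
\end{align*}
where, with $k=\nu N/g\le1$ and $\varphi(x)=x^w(1+kx)^{-N}$,
\begin{align*}
 \Phi_w(g,\nu)=\int_0^\infty\varphi(x)\,e^{-K\sqrt{x/s_g}}\,\frac{dx}x.
\end{align*}
It suffices to show that $\log\Phi_w(g,\nu)\le F_w(g,\nu)+O(K)$ for integers $1\le w\le2K$.

Let $\varphi_*$ be the maximum of $\varphi$ on $[0,s_g]$. For $x$ in this interval, the power $p=(x-1)^+N/g$ satisfies $p\le P$, $x\le1+gp/N$, and $kx\ge\nu p$. Thus $\log\varphi_*$ is at most the maximum in \eqref{eq:F}.

For $x>s_g$ we have $\varphi(x)\le\varphi_*(x/s_g)^w$. This range contributes at most
\begin{align*}
 \varphi_*\int_0^\infty u^{w-1}e^{-K\sqrt u}\,du=\varphi_*\frac{2\,(2w-1)!}{K^{2w}}\le2\cdot4^{4K}\varphi_*.
\end{align*}

For $x\le s_g$, bound the exponential by $1$ and use
\begin{align*}
 \varphi(x)\le x^w\min\{1,(kx)^{-N}\}\le2^N\varphi(x).
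\end{align*}
The middle expression is a power of $x$ with exponent $w$ below $1/k$ and exponent $w-N$ above $1/k$. The integral against $dx/x$ of a power with a non-zero integer exponent is at most its supremum on the interval. The range $x\le s_g$ thus contributes at most $2^{N+1}\varphi_*$ if $w\ne N$. If $w=N$, it contributes at most $2^N\varphi_*\,[1+(\log ks_g)^+]$, and $ks_g\le1+\nu P$. This gives the last term in \eqref{eq:F} and completes the proof.

\end{document}
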